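\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\setminus}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\EP}{Erd\H{o}s-P\'osa property}

\title{Cycles of non-zero residue have the edge-Erd\H{o}s-P\'osa property only modulo three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for $r\not\equiv0\pmod m$ the cycles of length $r$ modulo $m$ have the edge-\EP\ if and only if $m=3$. For all non-zero residues, this settles the edge version of a problem of Dejter and Neumann-Lara (1988). For odd $m\ge5$ the property fails already in graphs of bounded tree-width.
\end{abstract}

\section{Introduction}

Cycles can be packed with disjoint vertices or with disjoint edges, and the two problems need not behave alike. We show that they differ sharply when the length of the cycles has a prescribed non-zero residue.

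A family of cycles has the \emph{\EP} if there is a function $f$ such that every graph contains $k$ disjoint members of the family or a set of at most $f(k)$ vertices meeting all members. The \emph{edge-\EP} asks instead for $k$ edge-disjoint members or for $f(k)$ edges. The name goes back to the theorem of Erd\H os and P\'osa~\cite{EP} on the family of all cycles.

For vertices, modularity constraints are completely understood. Thomassen~\cite{Tho} proved the property for cycles of length $0$ modulo $m$. Dejter and Neumann-Lara~\cite{DNL} found residues for which it fails and asked for all pairs $(r,m)$ for which it holds. Thomas and Yoo~\cite{TY1} showed that it holds for every $r$ if $m$ is a power of an odd prime, and Gollin, Hendrey, Kwon, Oum and Yoo~\cite{GHKOY} gave the full answer. We determine the answer for edges whenever $r$ is non-zero.

\begin{theorem}\label{main}
Let $m\ge2$ and $r\not\equiv0\pmod m$. The cycles of length $r$ modulo $m$ have the edge-\EP\ if and only if $m=3$.
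\end{theorem}

Few positive results are known for edges. Bruhn, Heinlein and Joos proved the edge property for long cycles~\cite{long} and for even cycles~\cite{frames}. Cames van Batenburg, Joret and Ulmer~\cite{ball} improved the bounds. They also asked about the residue $0$, which we do not treat here, and remarked that a construction in~\cite{Tho} rules out every non-zero residue. That construction needs $r$ to have even order in $\Z_m$. Indeed, by~\cite{TY1} there is no counterexample of bounded degree when $m$ is a power of an odd prime. Theorem~\ref{main} shows that the conclusion of the remark is false for $m=3$, and that it is true for larger primes because of a different obstruction.

We prove the positive part for graphs whose edges carry weights. The \emph{weight} $w(H)$ of a subgraph is the sum of its edge weights, and an \emph{$r$-cycle} is a cycle of weight $r$.

\begin{theorem}\label{three}
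There is a function $f$ such that every graph with edge weights in $\Z_3$ contains $k$ edge-disjoint $1$-cycles or a set of at most $f(k)$ edges meeting every $1$-cycle.
\end{theorem}

Giving all edges weight $1$, or all edges weight $-1$, yields the case $m=3$ of Theorem~\ref{main}. The proof uses Ramsey's theorem repeatedly, and we do not estimate $f$.

Section~\ref{disc} contains the counterexamples for $m\ne3$. In Section~\ref{prelim} we collect the tools for Theorem~\ref{three}, which we prove in Section~\ref{proof}.

\section{Discussion}\label{disc}

Let $r\in\Z_m$ be non-zero. We describe graphs with weights in $\Z_m$. To obtain simple unweighted graphs, replace each edge by a path of length at least $2$ that is congruent to its weight. Each example has no two edge-disjoint $r$-cycles, while no bounded number of edges meets all $r$-cycles.

\subsection{Even moduli}

If $r$ has even order, take a large Escher wall whose wall edges have weight $0$ and whose crossing handles have weight $r$; see~\cite{DNL,TY1}. It has no two disjoint $r$-cycles and no small vertex set meeting all of them. As it is subcubic, the same holds for edges.

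If $m$ is even and $r$ has odd order, we adapt an example for $A$-paths from~\cite{frames}. Take a large wall. Give weight $m/2$ to one top edge of each brick in the top row and weight $0$ to all other edges. Join a new vertex $y$ to the degree-$2$ vertices on the left side, and a new vertex $z$ to those on the right side, by edges of weight $0$. Add many parallel edges $yz$ of weight $r+m/2$.

Since $r\notin\{0,m/2,2r\}$, every $r$-cycle consists of an edge $yz$ and a path that crosses the wall and uses a top edge. Two edge-disjoint crossing paths are disjoint inside the wall, and by planarity only one of them reaches the top. On the other hand, after deleting few edges there is still a crossing path with exactly one edge of weight $m/2$.

\subsection{Odd moduli}

Let $m\ge5$ be odd. Choose $x\ne0$ with $r\notin\{2x,4x\}$, and $\varepsilon\in\{1,-1\}$ with $2\varepsilon\ne r$. Let $n$ be large. A \emph{thick edge} of weight $s$ is a path of total weight $s$ whose edges have weight $\varepsilon$, with every edge replaced by $n$ parallel copies. It contains no $r$-cycle, and fewer than $n$ edges do not separate its ends.

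For $i=1,\ldots,n$, \emph{gadget} $i$ has vertices $a_i,b_i,c_i,u_i,v_i$ and an $f_i$--$g_i$-path $R_i$ whose $2n$ inner vertices are joined alternately to $a_i$ and to $c_i$. All these edges have weight $0$. We add
\begin{itemize}
\item ordinary edges $a_iu_i$ and $g_iv_i$ of weight $x$, and $b_ic_i$ of weight $0$;
\item thick edges $f_iu_i$ and $c_iv_i$ of weight $x$, and $b_if_i$ of weight $0$;
\item thick edges $u_ia_{i+1}$ and $v_ib_{i+1}$ of weight $-x$, for $i<n$;
\item one thick edge $a_1b_1$ of weight $r-4x$.
\end{itemize}
The tree-width is bounded by an absolute constant. The way in which $R_i$ will block a flow is borrowed from the condensed wall of Bruhn, Heinlein and Joos~\cite{edgeEP}.

Consider a cycle that does not lie inside a thick edge. It \emph{turns} at $u_i$ if it uses $a_iu_i$ and $f_iu_i$, and at $v_i$ if it uses $g_iv_i$ and $c_iv_i$. Its weight is $2x$ times the number of turns, plus $r-4x$ if it uses $a_1b_1$. A cycle can turn only in the last gadget it meets. Hence an $r$-cycle uses $a_1b_1$ and turns at both $u_i$ and $v_i$ for some $i$.

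Such a cycle contains an $a_i$--$b_i$-path in gadget $i$, which has to be $a_iu_if_iR_ig_iv_ic_ib_i$. Once the edges $a_iu_i$ and $E(R_i)$ are used, no cycle can continue from $a_i$ through gadget $i$. So no two $r$-cycles are edge-disjoint.

Now delete fewer than $n$ edges. Some gadget $i$ is intact. Every gadget $j$ still contains the path $b_jf_ju_j$, and a disjoint path that runs from $a_j$ through one edge of $R_j$ to $c_j$ and on to $v_j$. These paths lead from $a_1b_1$ to gadget $i$, where we close them to an $r$-cycle.

\subsection{The modulus three}

For $m=3$ there is no suitable $x$, because two independent choices already produce every residue:
\begin{equation}\label{CD}
\text{\em if $X,Y\subseteq\Z_3$ and $|X|+|Y|\ge4$, then $X+Y=\Z_3$.}
\end{equation}
A related fact is just as useful:
\begin{equation}\label{single}
\text{\em if $\emptyset\ne X\subseteq\Z_3$ and $1\notin X+X$, then $X=\{0\}$ or $X=\{1\}$.}
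\end{equation}
Because of these facts, paths with given ends in a repetitive part of the graph will usually all have the same weight. Finding $1$-cycles then becomes a flow problem.

\section{Preliminaries}\label{prelim}

From now on graphs are finite and simple and have weights in $\Z_3$. For sets $U,U'$ of size $j$, a \emph{linkage} consists of $j$ disjoint $U$--$U'$-paths.

\subsection{Graphs without $1$-cycles}

\begin{lemma}\label{Zlem}
If $G$ has no $k$ edge-disjoint $1$-cycles, then some set $Z$ of size bounded in terms of $k$ contains at least two vertices of every $1$-cycle.
\end{lemma}
\begin{proof}
Cycles of length $1$ modulo $3$ have the \EP~\cite{TY1}, and so do $A$-paths of length $0$ modulo $3$~\cite{TY2}. By subdividing edges, both results extend to weights. Let $Z_0$ be a bounded set meeting all $1$-cycles. For $a\in Z_0$, split $a$ into a set $A$ of leaves and add $1$ to the weights of their edges. The $A$-paths of weight $0$ correspond to the $1$-cycles through $a$. So a bounded set $Z_a\subseteq V(G)-a$ meets these cycles. Let $Z$ be the union of $Z_0$ and all $Z_a$.
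\end{proof}

Call a set $Y$ \emph{$t$-linked} in $H$ if, whenever $|S|<t$, some component of $H-S$ contains more than $\frac23|Y|$ vertices of $Y$. This is the \emph{big} component.

\begin{lemma}\label{core}
There are constants $t_0,h$ such that the following holds. If $H$ has no $1$-cycle and $Y$ is $t_0$-linked in $H$, then there are disjoint vertex sets $S,B$ with $|S|\le h$ such that
\begin{enumerate}[\rm(i)]
\item every component of $H-S-B$, called a \emph{lobe}, has at most two neighbours in $B$ and fewer than $|Y|/3$ vertices in $Y$;
\item joining two vertices of $B$ whenever $H-S$ has a $B$-path between them yields a $3$-connected graph; and
\item every path in $H-S$ with both ends in $B$ has weight $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The big components define a tangle of order $t_0$, which controls a large wall~\cite{RST}. The flat wall theorem for undirected group-labelled graphs of Thomas and Yoo~\cite{TY1} then yields one of the following:
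\begin{enumerate}[(a)]
\item a model of $K_{14}$ in which any four branch trees, together with the model edges between them, contain a cycle of non-zero weight;
\item a large wall in which every brick has non-zero weight;
\item a large wall in which all paths between nails have weight $0$, and many disjoint non-zero paths that join nails of the top row and otherwise avoid the wall;
\item a set $S$ of at most $h$ vertices such that all cycles of the large $3$-block of $H-S$ have weight $0$. Here the $3$-block has an edge for each path through a bridge, with the weight of that path.
\end{enumerate}
In case (c), a cycle through one or two of the paths has weight $1$.

In cases (a) and (b) there are two disjoint non-zero cycles, with three specified vertices on each, such that any two of these vertices on one cycle can be linked to any two on the other, otherwise avoiding the cycles. For (a), each cycle meets three trees, and we use one of the six spare trees for each of these. On each cycle, two of the three vertices split it into arcs of different weights. Otherwise the three arcs would have equal weights and sum $0$. Now \eqref{CD} gives a $1$-cycle.

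So (d) holds, and we let $B$ be the vertex set of the $3$-block. This gives (i) and (ii). Each edge of a $3$-connected graph is one of the three paths of a theta subgraph. If all three cycles of a theta have weight $0$, then so do its paths. This gives (iii).
\end{proof}

\subsection{Mixed cuts}

We will use the following observation several times.
\begin{equation}\label{greedy}
\begin{minipage}{0.85\textwidth}\em
Let $|U|=|U'|=j$. If there are $jM$ edge-disjoint $U$--$U'$-paths with no vertex on more than $M$ of them, then their union contains at least $M/j$ edge-disjoint linkages.
\end{minipage}
\end{equation}
Indeed, view the paths as a flow. While its value exceeds $(j-1)M$, Menger's theorem yields a directed linkage, and removing this lowers the value by $j$.

Fix an integer $K$ and a graph with edge set $E$. For $A\subseteq E$, let $d_A(v)$ count the edges of $A$ at $v$, and put
\[
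\lambda(A)=\sum_v\min\{K,\,d_A(v),\,d_{E\sm A}(v)\}.
\]
Each term is a concave function of $d_A(v)$, so $\lambda$ is submodular. It is also symmetric, and hence $\lambda(A\sm B)+\lambda(B\sm A)\le\lambda(A)+\lambda(B)$.

Let $S(A)$ be the set of vertices that contribute $K$ to $\lambda(A)$. Let $X(A)$ be the set of edges $e$ with an end $v$ such that the side of $\{A,E\sm A\}$ containing $e$ has fewer than $K$, and at most half, of the edges at $v$. Then $|X(A)|\le2\lambda(A)$, and
\begin{equation}\label{sep}
\text{\em after deleting $X(A)$, the two sides meet only in $S(A)$.}
\end{equation}
We say that $A$ is \emph{linked in} $B\supseteq A$ if $\lambda(D)\ge\lambda(A)$ whenever $A\subseteq D\subseteq B$. By submodularity this relation is transitive.

\begin{lemma}\label{threads}
If $A$ is linked in $B$, then the vertex--edge incidence graph contains $\lambda(A)$ paths from $A$ to $E\sm B$, called \emph{threads}, that use each incidence at most once and each vertex at most $K$ times. If $A\subseteq D\subseteq B$ and $\lambda(D)=\lambda(A)$, then each $v\in S(D)$ lies on exactly $K$ threads. These pass from $D$ to $E\sm D$ at $v$ and nowhere else, avoid $S(D)-v$, and have no inner edge in $X(D)$.
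\end{lemma}
\begin{proof}
Give vertices capacity $K$ and incidences capacity $1$. If a cut separates $A$ from $E\sm B$, and $D'$ is the set of edges still reachable from $A$, then the capacity of the cut is at least $\lambda(D')\ge\lambda(A)$. So the threads exist. The set $S(D)$, together with the incidences on a smaller side at every other vertex, is a cut of capacity $\lambda(D)$. It is therefore saturated, and each thread meets it exactly once.
\end{proof}

A \emph{branch decomposition} of a finite set is a cubic tree whose leaves are the elements of the set. Each tree edge \emph{displays} the two sets of leaves that it separates. The \emph{width} with respect to a function is the largest value of a displayed set.

\begin{theorem}[Geelen, Gerards and Whittle~\cite{GGW}]\label{ggw}
Every integer-valued symmetric submodular function has a branch decomposition of minimum width with the following property. For displayed sets $A\subseteq B$, the minimum value of a set between $A$ and $B$ is attained by a displayed set.
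\end{theorem}

\subsection{Flat pieces}

A \emph{piece} is a graph $\Pi$ with a set of \emph{terminals}. We consider cycles $C$ in supergraphs of $\Pi$ such that the edges of $C$ outside $\Pi$ meet $\Pi$ only in terminals.

The piece is \emph{tame} if for every such $1$-cycle $C$ it contains $k$ edge-disjoint systems of paths with the following properties. The systems join the same pairs of terminals by paths of the same weights. Their paths have no terminal as an inner vertex. Each system forms a $1$-cycle with one and the same set of components of $C-E(\Pi)$.

The piece is \emph{flat} if some of its terminals are designated as \emph{hubs} and there is a map $\theta$ from the terminals to $\Z_3$ such that
\begin{enumerate}[(F1)]
\item every path between distinct terminals $u,v$ that has no hub as an inner vertex has weight $\theta(u)+\theta(v)$;
\item $\theta(a)\in\{0,1\}$ for every hub $a$; and
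\item every $1$-cycle in $\Pi$ contains at least two hubs.
\end{enumerate}

\begin{lemma}\label{flat}
Let $\Pi$ be a flat piece with at most $b$ terminals. After deleting a number of edges bounded in terms of $b$ and $k$, it is an edge-disjoint union of tame pieces. A vertex that lies in two of these, or is a terminal of $\Pi$, is a terminal of each of them that contains it.
\end{lemma}
\begin{proof}
We use induction on the number of terminals, counting hubs twice. A \emph{pair} consists of two distinct terminals or of a hub taken twice. A \emph{demand} $(U,U')$ of size $j$ consists of two distinct terminals if $j=1$, and of two disjoint pairs if $j=2$. For a demand, delete all other terminals. Give edges capacity $1$, a hub taken twice capacity $8k$, and every other vertex capacity $4k$.

Suppose first that every demand admits a flow of value $4kj$. Arguing as for \eqref{greedy}, we find $2k$ edge-disjoint linkages for each demand, where two paths may share a hub that is taken twice. Of these, $k$ pair the terminals in the same way. We show that $\Pi$ is tame.

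Let $C$ be a $1$-cycle with an edge in $\Pi$. Its \emph{outer paths} are the components of $C-E(\Pi)$ that have an edge or are a hub. The \emph{value} of an outer path $O$ with ends $u,v$ is $w(O)+\theta(u)+\theta(v)$. By (F1) and (F3), the values sum to $1$. So one outer path has value $1$, or two have value $2$. In the first case that path has distinct ends by (F2), and these form a demand of size $1$. In the second case the ends of the two paths form a demand of size $2$. By (F1), every linkage for the demand completes the chosen paths to a $1$-cycle.

Otherwise some demand is separated by fewer than $8k$ edges and fewer than $j$ vertices, none of them a hub taken twice. Choose such a cut with as few vertices as possible and delete its edges. Then $\Pi$ splits into two graphs that share only the cut vertex $v$, if there is one, and terminals outside the demand. The first contains no vertex of $U'$ other than $v$, and the second none of $U$ other than $v$. With $v$ as a terminal, both have fewer terminals in our count.

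Both are flat. If $v$ is a new terminal, then by the choice of the cut the second graph contains a path $Q$ from $v$ to some $u'\in U'$ that avoids all other terminals. For the first graph put $\theta(v)=\theta(u')-w(Q)$; appending $Q$ verifies (F1). The second graph is symmetric. Now apply induction.
\end{proof}

\subsection{Paths that spare a flow}

In Section~\ref{disc}, the one path of the right weight destroyed the flow through its gadget. The next lemma shows that any single given weight can be avoided without such damage.

\begin{lemma}\label{spare}
For every $k'$, the following holds if $K$ is large enough. Let $L,R$ be disjoint sets of $p\le2$ vertices of a graph $H$. Let $F$ be the union of $pK$ edge-disjoint $L$--$R$-paths with no vertex on more than $K$ of them. If $H$ has an $s$--$t$-path of weight other than $\beta$, then it has such a path $P$ for which $F-E(P)$ contains $k'$ edge-disjoint $L$--$R$-linkages.
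\end{lemma}
\begin{proof}
Direct $F$ from $L$ to $R$. An inner vertex of a path is a \emph{break} unless its two edges both lie outside $F$ or form a directed path of $F$. Among the $s$--$t$-paths of weight other than $\beta$, let $P$ have the fewest breaks. Thus
\begin{equation}\label{minimal}
\text{\em every $s$--$t$-path with fewer breaks than $P$ has weight $\beta$.}
\end{equation}
Suppose that $P$ is not as required. Below, \emph{many} means a number that tends to infinity with $K$.

\medskip\noindent\emph{Marked edges.}
Greedily remove from $F$ directed linkages that avoid $E(P)$. After fewer than $k'$ steps we reach a flow $F'$ and a set $S$ with $|S|<p$ that meets all directed $L$--$R$-paths in $F'-E(P)$. Choose $X\subseteq E(P)$ minimal such that $F'-S-X$ has no directed $L$--$R$-path. In this digraph, let $A$ be the set of vertices reachable from $L$, and $B$ the set of vertices that reach $R$. Then $A\cap B=\emptyset$, and each edge of $X$ leads from $A$ to $B$.

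The net flow out of $A$ is at least $(K-k')|L\sm S|$. At most $K|S\sm L|$ edges lead from $A$ to $S$, and all other edges leaving $A$ lie in $X$. Hence $|X|$ exceeds the number of edges entering $A$ by at least $K-2k'$. A directed path leaves $A$ at most once more often than it enters. So at least $K-2k'$ maximal directed subpaths of $P$ contain an edge of $X$. We \emph{mark} one edge of $X$ in each. Any two marked edges have a break between them.

Fix a forest of directed paths from $L$ that spans $A$, and a forest of directed paths to $R$ that spans $B$. For $v\in A\cup B$, let $T(v)$ be the forest path from $v$ to its root. It has no breaks. If two such paths meet, they continue together.

\medskip\noindent\emph{Cells.}
Suppose we are given one or two disjoint subpaths of $P$, the \emph{strands}, and many disjoint \emph{cells} $C_1,C_2,\ldots$ that avoid $L\cup R$. Each cell consists of one subpath of each strand, and the cells appear in order along the strands. Let vertices $v_i\in C_i$ be given, all in $A$ or all in $B$. Follow $T(v_i)$ to its first vertex $y_i$ in $(P-C_i)\cup L\cup R$, and call this path $T_i$. Its part from its last vertex in $C_i$ onwards is a \emph{spoke}. We claim that, after discarding cells but keeping many, and shortening the strands, one of the following holds.
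\begin{description}
\item[(near)] The $T_i$ are disjoint, and $y_i$ lies on a strand between $C_{i-1}$ and $C_{i+1}$, outside all cells.
\item[(centre)] There is a \emph{centre} disjoint from the strands. It is a single vertex, a subpath of $P$, or a directed forest path disjoint from $P$. Initial parts of the spokes lead from one and the same strand to the centre. They are disjoint, except in a centre that is a single vertex, and arrive in monotone order.
\end{description}
Indeed, we may assume that no $y_i$ lies in a cell. By Ramsey's theorem, we may assume that the spokes pairwise meet or are pairwise disjoint. If they meet, they form a rooted tree with many leaves. This tree has a vertex with many children or a path towards the root with many branchings, which gives a centre. If the spokes are disjoint, then so are the $T_i$, and all but two $y_i$ lie on $P$. Make the order on $P$ of $y_i$, $y_j$ and the subpaths of $C_i$, $C_j$ the same for all $i<j$. Then either (near) holds, or the $y_i$ lie in monotone order on a subpath of $P$ outside the shortened strands.

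A \emph{bypass} replaces one subpath of each strand by disjoint paths that join the first ends of these subpaths to their last ends, avoid the rest of $P$, and lower the number of breaks. Its effect, in $\Z_3\times\Z_2$, is the change of weight together with whether it exchanges two strands. Among any six effects, some non-empty subfamily sums to zero. So by \eqref{minimal} there are no six disjoint bypasses.

\medskip\noindent\emph{Finding two centres.}
Start with one strand. Let each cell contain a marked edge with at least $100$ breaks of the cell on either side, and let $v_i$ be its end in $A$. If (near) holds, a subpath of $T_i$ bypasses one half of $C_i$, which is impossible for many cells. So there is a centre $y$.

Suppose that $y$ is a single vertex or is disjoint from $P$. Repeat the argument with the ends in $B$ to obtain a centre $y'$. After discarding cells, $y'$ is disjoint from $y$.

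Suppose instead that $y$ is a non-trivial subpath of $P$. Make it a second strand and call its spokes \emph{rungs}. A \emph{gap} is the part of the two strands between consecutive rungs; we may assume that each gap has at least $100$ breaks on the first strand. Form new cells that contain, in this order, a gap, a marked edge $e$, a gap, a marked edge $e'$ and a gap. Apply the claim in turn to the four ends of $e$ and $e'$. Note that $T_i$ avoids the rungs of all other cells, as otherwise it would continue into such a cell.

Assume that (near) holds all four times. In each cell, some gap is then crossed both by one of the paths in $A$ and by one of the paths in $B$. For if the two paths from $e$ leave in the same direction, they both cross the first or the middle gap. If not, one of them crosses the middle and the last gap, and each path from $e'$ crosses one of these.

Let $Z^-$ be the path formed by the first rung of this gap and the parts of the two strands before it, back to the previous cell. Define $Z^+$ symmetrically. We have two disjoint $Z^-$--$Z^+$-paths without breaks. Extending them along $Z^-$ and $Z^+$ to the ends of these paths gives a bypass, since it drops the gap and adds fewer than $20$ breaks. The bypasses of cells that are far apart are disjoint, a contradiction.

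So one of the four applications gives a centre. Its spokes start on one strand, and the other strand, with the rungs as spokes, is a second centre.

In all cases we have found a subpath $M$ of $P$, the \emph{rim}, and two centres $y,y'$, all three disjoint. Each centre sends many spokes to $M$. Taking spokes from alternate cells, we may assume that they alternate along $M$ and meet only in single-vertex centres. Either $M$ has at least $100$ breaks between consecutive spokes of a centre, or one of the centres is a subpath of $P$ with this property.

\medskip\noindent\emph{Using two centres.}
By the pigeonhole principle we may assume the following. All spokes of $y$ have weight $c$ and all spokes of $y'$ have weight $c'$. Between two spokes of the same centre, both $M$ and that centre have weight $0$. The ends $f,g$ of $M$ are ends of spokes of $y$, and a centre that is a path starts and ends at a spoke. Let $x$ be the weight of $M$ from a spoke of $y$ to the next spoke of $y'$.

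We treat each centre as one vertex, which does not affect weights. For distinct $u,v\in\{f,g,y,y'\}$ with $\{u,v\}\ne\{f,g\}$, there is a \emph{link} $uv$ formed by at most two spokes and a short part of $M$ near one of its ends. Its weight is $\psi(u)+\psi(v)$ plus a multiple of $x$, where $\psi(f)=\psi(g)=0$, $\psi(y)=c$ and $\psi(y')=c'$. The link $yy'$ has two versions, of weights $c+c'\pm x$.

Up to symmetry there are four orders in which $P$ can meet $f,g$ and the centres. For each we define three $s$--$t$-paths. In the table, $uv\to\cdots$ means that $uPv$ is replaced by the listed sequence of links.
\[
\begin{array}{l|lll}
\text{order on }P&P_1&P_2&P_3\\\hline
f,g& fg\to fyg& fg\to fy'g& fg\to fyy'g\\
y,f,g& yg\to yg& fg\to fy'g& yg\to yy'g\\
y,f,g,y'& yg\to yg& fy'\to fy'& yy'\to yy'\\
y,y',f,g& y'g\to y'g& (*)& yg\to yy'g
\end{array}
\]
In $(*)$ we replace $yPg$ by the link $yf$, the path $fPy'$ and the link $y'g$. In each path the links can be chosen to use disjoint parts of $M$ and different spokes.

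Each $P_i$ avoids a long middle part of $M$ and has fewer than $20$ new breaks. We claim that $w(P_i)=\beta$. This follows from \eqref{minimal} if the middle part has at least $50$ breaks. Otherwise a centre on $P$ has at least $100$ breaks between consecutive spokes. If $P_i$ avoids the middle of that centre, \eqref{minimal} applies again. If $P_i$ runs through it, we replace three separate stretches between consecutive spokes by a spoke, a part of $M$ and a spoke. The weight changes by $6c$ or $6c'$, which is $0$, and the result has fewer breaks than $P$. This proves the claim.

The claim holds for both versions of the link $yy'$ in $P_3$, so $x=0$. Each row of the table now gives $w(P)=w(P_1)+w(P_2)-w(P_3)=\beta$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{proof}

It remains to prove Theorem~\ref{three}. We show that after deleting boundedly many edges the graph consists of tame pieces. A surviving $1$-cycle could then be multiplied, one piece at a time.

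First we place the highly connected parts of the graph into flat pieces, so that what remains has bounded width. A long branch of the resulting decomposition contains a chain of gadgets that all behave alike. Such a chain is flat apart from two small exceptions, which Lemma~\ref{spare} handles. Absorbing chains as long as possible leaves boundedly many parts. Finding repetitions in this way is a standard use of Ramsey's theorem, in the spirit of Simon's factorisation forests~\cite{Simon}.

Let $G$ be a graph with edge set $E$ and without $k$ edge-disjoint $1$-cycles. \emph{Bounded} will mean bounded in terms of $k$. Let $Z$ be as in Lemma~\ref{Zlem}, and let $K\ge36k$ be large enough for Lemma~\ref{spare} with $k'=18k$. The \emph{boundary} $\partial A$ of $A\subseteq E$ is the set of vertices incident with edges both in and outside $A$.

\subsection{Atoms}

\begin{claim}\label{cutoff}
There is a partition of $E$ into single edges and edge sets of flat pieces, such that each piece has boundedly many terminals and these include its boundary. The partition has a branch decomposition in which all displayed sets have bounded boundary.
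\end{claim}
\begin{proof}
Let $t$ be a large bounded number and $c=3t$. By induction on $|A|$, we decompose every set $A$ with $|\partial A|\le c$ so that all displayed subsets have boundary at most $4c$. Let $H$ be the graph formed by $A$. If $H$ has fewer than $c$ vertices, use single edges. Otherwise let $Y\supseteq\partial A$ consist of $c$ vertices of $H$.

Suppose that $Y$ is not $t$-linked, as witnessed by a set $S$. For each component of $H-S$, the edges incident with it form a proper subset of $A$ with boundary at most $\frac23c+t=c$. Decompose these sets by induction. Combine them, and the edges inside $S$, in any order. The new displayed sets have their boundary in $Y\cup S$.

So let $Y$ be $t$-linked. Apply Lemma~\ref{core} to $H-Z$, and add $Z\cap V(H)$ to the resulting set $S$. For $a\in S$, the graph $H-(S-a)$ has no $1$-cycle.

An \emph{attachment} of $a$ is an $a$--$B$-path in $H-(S-a)$. It runs through a lobe or is a single edge; for this paragraph we count such an edge as a lobe with one neighbour in $B$. Take two attachments of $a$ through different lobes. By Lemma~\ref{core}(ii) their ends are connected in $H-S$ without these two lobes, and by (iii) the connection has weight $0$. So the weights of the two attachments do not sum to $1$. Hence at most one lobe has an attachment of weight $2$. If both weights $0$ and $1$ occur, then all attachments of these weights use one lobe. Outside two \emph{exceptional} lobes, all attachments of $a$ therefore have one weight $\theta(a)\in\{0,1\}$. Put the neighbours in $B$ of all exceptional lobes into a set $W$.

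Next, fix distinct $a,b\in S$ and $\gamma\ne\gamma_0:=\theta(a)+\theta(b)$. Let $\mathcal L$ be the set of non-exceptional lobes that contain the interior of an $a$--$b$-path of weight $\gamma$. Contract each of them in $H-S$. By Gallai's theorem~\cite{Gal}, there are $4k$ disjoint $\mathcal L$-paths or at most $8k$ vertices meeting all $\mathcal L$-paths.

In the first case, extend $2k$ of the paths through their end lobes to $a$--$b$-paths. These meet $B$ and so have weight $\gamma_0$. End lobes of the other paths give $2k$ paths of weight $\gamma$, and all $4k$ paths are internally disjoint. By \eqref{CD} we obtain $k$ edge-disjoint $1$-cycles, which is impossible.

So the second case holds. Add the $8k$ vertices to $W$, replacing each one in a lobe by the neighbours of that lobe in $B$. The big component of $H-S-W$ now contains at most one lobe of $\mathcal L$, and we add its neighbours in $B$ as well. Do this for all $a,b,\gamma$. As $|S|$ and $|W|$ are bounded independently of $t$, we may assume that $|S|+|W|+2<t$.

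Let $\Pi$ consist of the edges incident with the big component of $H-S-W$, except for those incident with a lobe that meets $Y$. Its hubs are its vertices in $S$. Its other terminals are its vertices in $B$ that lie in $W\cup Y$ or are adjacent to a lobe meeting $Y$; for these put $\theta=0$. Then $\Pi$ is flat. Indeed, (F1) follows from the choice of $W$ and Lemma~\ref{core}(iii), and (F3) from the choice of $Z$.

Each other component of $H-S-W$, and each lobe that we removed, has fewer than $c/3$ vertices in $Y$ and fewer than $t$ neighbours. So induction applies to the edges incident with it. Combine these sets, $\Pi$ and the edges inside $S\cup W$ in any order. The boundaries that arise have at most $c+t+2c$ vertices.
\end{proof}

Call $A\subseteq E$ \emph{well-linked} if it has no partition into two sets whose $\lambda$-values are both smaller than $\lambda(A)$. If $A$ has such a partition $A_1,A_2$, choose one that minimises $\lambda(A_1)+\lambda(A_2)$. Then $A_1$ is linked in $A$. For if $A_1\subseteq D\subseteq A$ and $\lambda(D)<\lambda(A_1)$, then
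\[
\lambda(A\sm D)\le\lambda(A_2)+\lambda(D)-\lambda(A_1)<\lambda(A_2),
\]
so $D,A\sm D$ is a better partition. The same holds for $A_2$.

By splitting repeatedly, we partition each flat piece of Claim~\ref{cutoff} into boundedly many well-linked sets that are linked in it. These sets, and the single edges of Claim~\ref{cutoff}, are the \emph{atoms}.

\begin{claim}\label{atomflat}
Let $A$ be an atom in a flat piece $\Pi$. Then $A\sm X(A)$ forms a flat piece whose terminals are its vertices in $S(A)$ and the hubs of $\Pi$ that it contains.
\end{claim}
\begin{proof}
By Lemma~\ref{threads} and \eqref{greedy}, applied to the threads through $S(A)$, there are disjoint paths $Q_v$, one for each $v\in S(A)$, from $v$ to the boundary of $\Pi$, which use only edges of $\Pi$ outside $A\cup X(A)$. More precisely, the threads end in the boundary and fewer than $|S(A)|$ vertices cannot meet them all, so Menger's theorem applies. Stop $Q_v$ at its first terminal $v^*$ of $\Pi$. By \eqref{sep}, it meets the graph formed by $A\sm X(A)$ at most in $v$. Give $v$ the value $\theta(v^*)-w(Q_v)$; hubs keep their values. Appending the paths $Q_v$ verifies (F1), and (F2) and (F3) are inherited.
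\end{proof}

The function $\lambda$, restricted to unions of atoms, has a branch decomposition of bounded width. Take one as in Theorem~\ref{ggw} and root it at a leaf. From now on, \emph{displayed} sets are those on the far side from the root, viewed as subsets of $E$. We note:
\begin{equation}\label{linked}
\begin{minipage}{0.85\textwidth}\em
If $A\subseteq B$ are displayed and no displayed set between them has smaller value than $A$, then $A$ is linked in $B$.
\end{minipage}
\end{equation}
Indeed, let a set $D$ between $A$ and $B$ split an atom $A'$. Then $\lambda(A'\cap D)\ge\lambda(A')$ or $\lambda(A'\sm D)\ge\lambda(A')$. Accordingly $\lambda(D\cup A')\le\lambda(D)$ or $\lambda(D\sm A')\le\lambda(D)$. So it suffices to check unions of atoms, and Theorem~\ref{ggw} covers these.

\subsection{Chains}

Put $n=6k+7$. A \emph{chain} consists of edge-disjoint graphs $G_1,\ldots,G_n$, its \emph{gadgets}, a set of \emph{hubs}, and further distinct vertices $x_i^s$ for $0\le i\le n$ and each \emph{lane} $s$, such that:
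\begin{enumerate}[(C1)]
\item $G_i$ and $G_{i+1}$ meet exactly in the hubs and the vertices $x_i^s$, and other pairs of gadgets meet exactly in the hubs;
\item $G_i$ contains $K$ paths from $x_{i-1}^s$ to $x_i^s$ for each lane $s$. All these paths are edge-disjoint and avoid the hubs, and no vertex lies on more than $K$ of them.
\end{enumerate}
Write $G_{ij}=G_{i+1}\cup\ldots\cup G_j$. Its terminals are the hubs and the vertices $l_s=x_i^s$ and $r_s=x_j^s$. Deleting the hubs splits $G_{ij}$ into components. A component that contains lanes, together with its edges to hubs, is a \emph{class}. All remaining edges form the \emph{lane-free part}.

A \emph{routing} in $G_{ij}$ is a set of paths, each between two distinct terminals and without a hub as an inner vertex. The paths are disjoint except that two may end in the same hub. The routing is \emph{clean} if no terminal is an inner vertex. Its \emph{type} records whether it is clean and, for each path, the ends, the weight and the class or lane-free part containing it.

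The chain is \emph{homogeneous} if all $G_{ij}$ agree in three respects: the partition of the lanes into classes, the existence of a $1$-cycle, and the set of tuples of types of at most $k+1$ edge-disjoint routings.

\begin{claim}\label{chain}
There is a bounded $N$ with the following property. Let $A_0\subsetneq\ldots\subsetneq A_N$ be displayed sets of equal value, with no displayed set of smaller value between them. Then there are $n+1$ of them, $B_0\subseteq\ldots\subseteq B_n$, and a bounded set $X\supseteq\bigcup_iX(B_i)$, such that the sets $(B_i\sm B_{i-1})\sm X$ form a homogeneous chain with terminals $S(B_0)\cup S(B_n)$.
\end{claim}
\begin{proof}
By \eqref{linked} and Lemma~\ref{threads} there are threads from $A_0$ to $E\sm A_N$. For each $i$, the vertices of $S(A_i)$ determine disjoint bundles of $K$ threads. Pass to a long subsequence on which these bundles are always the same. By Ramsey's theorem, we may also assume that each bundle passes through the same vertex for all $i$, or through pairwise distinct vertices. The former give the hubs, the latter the lanes.

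Let $X$ be the union of the sets $X(A_i)$ over the subsequence. Then (C1) follows from \eqref{sep}, and (C2) from Lemma~\ref{threads}. The numbers of hubs and lanes are bounded, and hence so is the number of types. A second application of Ramsey's theorem, to pairs $i<j$, makes the chain homogeneous once the gadgets between the selected indices are merged.
\end{proof}

A set $B_n\sm B_0$ arising in this way is a \emph{span}.

\begin{claim}\label{bounded}
$E$ has a partition into boundedly many atoms and spans.
\end{claim}
\begin{proof}
Take such a partition with as few members as possible. Let $D$ be a displayed set that is a union of at least two members. Either both children of $D$ are unions of members, or some member is a span $D\sm D'$, and then $D'$ is a union of members. In the second case no displayed set between $D'$ and $D$ has smaller value than these two. In either case we can descend to a displayed union that keeps at least half of the members.

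If there are very many members, we thus obtain a very long nested sequence of displayed unions of members. Its values are bounded. So it has $N+1$ terms of equal value with no smaller term between them: cut it into $N+1$ intervals, and observe that either each interval attains the minimum or we can pass to an interval with a larger minimum. Claim~\ref{chain} now yields a span that is a union of at least two members, a contradiction.
\end{proof}

\subsection{Routings in a chain}

Fix a homogeneous chain. It contains no $1$-cycle, since otherwise each of its gadgets would contain one.

Homogeneity lets us move a routing to any gadget. Clean routings whose ends on the lanes match can be placed in consecutive gadgets; we call their union a \emph{product}. By (C2) and \eqref{greedy}, each class contains a linkage from its left to its right terminals. A suitable power of it is \emph{neutral}: it joins each $l_s$ to $r_s$ by a path of weight $0$. By putting paths of a neutral linkage between the factors, we can also multiply routings that are not clean. So a product that is a routing occurs again in every gadget, and no product closes up to a $1$-cycle.

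We call an $l_i$--$l_j$-path a \emph{cap} and an $r_i$--$r_j$-path a \emph{cup}. Within a class, these exist for all $i\ne j$. Two paths between distinct hubs $a,b$ can be placed in distant gadgets, where they form a cycle. So by \eqref{single},
\begin{equation}\label{ab}
\text{\em all $a$--$b$-paths without a hub as an inner vertex have the same weight.}
\end{equation}

Consider a class with $p$ lanes, numbered $1,\ldots,p$. Its hubs are those incident with its edges. In the next two claims, paths lie in the class and have no hub as an inner vertex.

\begin{claim}\label{flatclass}
The class is a flat piece, unless $p=1$ and it has at most one hub, or $p=2$ and it has an $l_1$--$r_1$-path of non-zero weight.
\end{claim}
\begin{proof}
Condition (F3) holds as there is no $1$-cycle. If the class has a hub $a$, then every $l_1$--$r_1$-path has weight $0$. Otherwise we could put its powers between an $a$--$r_1$-path and an $l_1$--$a$-path and obtain a $1$-cycle.

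Let $p=1$, and let there be at least two hubs. The product of an $a$--$r_1$-path and an $l_1$--$b$-path is an $a$--$b$-path. By \eqref{ab}, all $a$--$r_1$-paths therefore have one weight $\rho_a$, and all $l_1$--$a$-paths have one weight $\mu_a$. Moreover $\mu_a-\rho_a$ does not depend on $a$. Define $\theta$ by $2\theta(l_1)=-2\theta(r_1)=\mu_a-\rho_a$ and $2\theta(a)=\mu_a+\rho_a$. Then (F1) holds, and so does (F2) because $\mu_a+\rho_a$ is the weight of a cycle.

Now let $p\ge2$. Work in five consecutive gadgets. Let $N_1,\ldots,N_p$ be the paths of a linkage that is neutral in each of them. For $v\in N_i$, let $\pos(v)$ be the weight of $N_i$ from its left end to $v$. We first note:
\begin{equation}\label{narrow}
\begin{minipage}{0.85\textwidth}\em
A product of paths that leads from $l_i$ to $r_i$, and whose factors avoid all $N_h$ with $h\notin\{i,j\}$ for some $j$, has weight $0$.
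\end{minipage}
\end{equation}
For $p\ge3$, let a third path $N_h$ run alongside, and put the powers of this routing between a cup and a cap. A non-zero weight would give a $1$-cycle. For $p=2$ and $i=1$ this is our assumption. For $i=2$, multiply by an $l_1$--$r_2$-path and an $l_2$--$r_1$-path.

A \emph{rung} is a path between two different $N_i$ whose interior avoids all of them. Its ends are \emph{feet}. In each of the five gadgets the rungs connect all lanes. A rung of weight $\rho$ with feet $u\in N_i$ and $v\in N_j$ gives a cap, a cup, and paths that switch between the two lanes in either direction. Their weights are
\[
\rho+\pos(u)+\pos(v),\qquad\rho-\pos(u)-\pos(v),\qquad\rho\pm(\pos(u)-\pos(v)).
\]
By \eqref{narrow} we have $2\rho=0$. So all rungs have weight $0$.

Next, all feet on $N_i$ have the same position. Take a second rung, with feet $u'\in N_i$ and $v'\in N_h$, and put $d=\pos(u)-\pos(u')$. If $h=j$, then \eqref{narrow} gives $\pos(v)-\pos(v')=d$. The cap of one rung and the cup of the other then form cycles of weights $2d$ and $-2d$, so $d=0$. If $h\ne j$, multiply a switch along one rung by the cap or cup of the other, with the remaining lane running alongside. With $\sigma=\pos(v)+\pos(v')$, this gives $l_j$--$l_h$-paths of weights $\sigma\pm d$ and $r_j$--$r_h$-paths of weights $-\sigma\pm d$. Again $d=0$, by \eqref{CD}. Let $\pi_i$ be the common position, and put $\theta(l_i)=\pi_i$ and $\theta(r_i)=-\pi_i$.

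A \emph{leg} of a hub $a$ is a path from $a$ to a foot on some $N_j$ that meets $N_j$ only there. Two legs of weights $\beta,\beta'$ can be joined by switches into a cycle of weight $\beta+\beta'$. By \eqref{single}, all legs of $a$ have one weight $\theta(a)\in\{0,1\}$. Every hub has a leg. Joining legs of two hubs and using \eqref{ab} proves (F1) for paths between hubs.

Let $P$ be any other path between terminals; we may assume that it lies in the middle gadget. Deleting its rungs leaves sections, each of which meets exactly one $N_i$. Extend such a section $Q$ by the rungs of $P$ next to it. If $Q$ ends in $l_i$ or $r_i$, continue along $N_i$ into the first or last gadget, up to a foot, and then along its rung. This adds $-\theta(l_i)$ or $-\theta(r_i)$ to the weight. Call the result $Q^+$.

If $Q^+$ ends in a hub $a$, it is a leg and has weight $\theta(a)$. Otherwise it joins feet on $N_j$ and $N_h$, where $j,h\ne i$; let $\beta$ be its weight. If $j=h$, then rerouting $N_j$ through $Q^+$ shows that $\beta=0$, by \eqref{narrow}. If $j\ne h$, then $Q^+$ gives a cap of weight $\beta+\pi_j+\pi_h$ and a cup of weight $\beta-\pi_j-\pi_h$. Above we also found a cup of weight $-\pi_j-\pi_h$. So neither $2\beta$ nor $\beta$ equals $1$, and $\beta=0$. Summing over the sections proves (F1).
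\end{proof}

\begin{claim}\label{tameclass}
The classes excluded in Claim~\ref{flatclass} are tame, and so is the lane-free part.
\end{claim}
\begin{proof}
A $1$-cycle meets the lane-free part in a routing. Its type occurs in the lane-free part of each of $k$ gadgets, so this part is tame.

Now let $p\le2$. Call a routing \emph{packable} if the class contains $k$ edge-disjoint clean routings with the same ends and weights. Products of packable routings are packable. There are at most $18$ types of linkages, and the sixth power of each is neutral. By \eqref{greedy}, the neutral linkage is therefore packable.

Suppose that a path $P$ between terminals of a gadget is edge-disjoint from $18k$ edge-disjoint linkages. Then $k$ of these have the same type, and every gadget contains such a configuration. For $j=1,\ldots,k$, use the copy of $P$ in gadget $6j+1$. Continue its lane ends to the ends of the chain along the $j$-th linkage of every other gadget. On each side the number of these gadgets is a positive multiple of $6$. So $P$ is packable.

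We claim that every path between two terminals is packable. Apply Lemma~\ref{spare} in a gadget, after deleting the hub if it is not an end of the path. If all paths with the given ends have one weight, the lemma gives a packable one. Otherwise, applying it twice gives two packable paths of different weights $\beta_1,\beta_2$.

It remains to consider ends for which all three weights occur. These are not the ends of a cap or a cup, nor a hub and a lane vertex, as we could close such paths to a $1$-cycle. So they are some $l_i$ and $r_j$. Take a packable $l_j$--$r_i$-path of weight $\beta'$. A suitable product has weight $2\beta_1+2\beta_2+3\beta'$, which is the third weight. This proves the claim.

Let $C$ be a $1$-cycle with an edge in the class. If $p=1$ and there is at most one hub $a$, then $C$ meets the class in one path, or in an $l_1$--$a$-path and an $a$--$r_1$-path. In both cases this routing is packable.

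Let $p=2$, and let some $l_1$--$r_1$-path have non-zero weight. Then there is no hub, and all weights occur between any $l_i$ and $r_j$. If a path of $C$ outside the class joins a left to a right terminal, complete it to a $1$-cycle by a packable path of the right weight. Otherwise $C$ meets the class in a single cap or cup, which is packable, or in a linkage. That linkage has weight $0$, since otherwise its powers between a cup and a cap would give a $1$-cycle. We may replace it by the neutral linkage, because the rest of $C$ joins $l_1$ to $l_2$ and $r_1$ to $r_2$.
\end{proof}

\subsection{The hitting set}

\begin{proof}[Proof of Theorem~\ref{three}]
Take the partition of Claim~\ref{bounded}, and discard the members that are single edges. Each remaining atom $A$ gives the flat piece $A\sm X(A)$ of Claim~\ref{atomflat}. Each span gives the classes and the lane-free part of its chain. All but boundedly many edges of $G$ lie in these pieces.

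We check that the pieces meet only in common terminals. This is clear within one chain. Two different members correspond to disjoint subtrees of the branch decomposition, because every span extends over at least two inner nodes. Consider the tree edge at which the first subtree is left towards the second, and the one at which the second is entered. Let $W$ and $W'$ be the sides of these two tree edges that contain the second member, so that $W'\subseteq W$. By the definition of $X(\cdot)$, every edge of $W'$ in $X(W)$ also lies in $X(W')$. So the pieces of neither member use an edge of $X(W)$. By \eqref{sep}, a common vertex lies in $S(W)$ and is thus a terminal on the first side. The argument is symmetric.

By Claims~\ref{atomflat}, \ref{flatclass} and~\ref{tameclass}, every piece is flat or tame. There are boundedly many pieces, each with boundedly many terminals. Apply Lemma~\ref{flat} to the flat ones. We obtain a bounded edge set $X$ such that $G-X$ is, up to isolated vertices, an edge-disjoint union of tame pieces $\Pi_1,\ldots,\Pi_q$ that meet only in common terminals.

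Suppose that $G-X$ contains a $1$-cycle. For $i=1,\ldots,q$ in turn, use the tameness of $\Pi_i$ to replace the current $1$-cycle by one whose part in $\Pi_i$ is the first of $k$ edge-disjoint path systems. These paths have no terminal as an inner vertex. So each later step keeps or drops each of them as a whole.

The final $1$-cycle thus consists of paths from the first system of each piece. For $j=1,\ldots,k$, replace these by the corresponding paths of the $j$-th systems. This yields $k$ edge-disjoint $1$-cycles, contrary to our assumption. Hence $X$ meets every $1$-cycle of $G$.
\end{proof}

Together with the examples of Section~\ref{disc}, this proves Theorem~\ref{main}.

\begin{thebibliography}{99}
\bibitem{frames} H.~Bruhn, M.~Heinlein and F.~Joos, \emph{Frames, $A$-paths and the Erd\H os-P\'osa property}, SIAM J. Discrete Math. 32 (2018), 1246--1260.
\bibitem{long} H.~Bruhn, M.~Heinlein and F.~Joos, \emph{Long cycles have the edge-Erd\H os-P\'osa property}, Combinatorica 39 (2019), 1--36.
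\bibitem{edgeEP} H.~Bruhn, M.~Heinlein and F.~Joos, \emph{The edge-Erd\H os-P\'osa property}, Combinatorica 41 (2021); arXiv:1809.11038.
\bibitem{ball} W.~Cames van Batenburg, G.~Joret and A.~Ulmer, \emph{Erd\H os-P\'osa from ball packing}, SIAM J. Discrete Math. 34 (2020); arXiv:1912.07965.
\bibitem{DNL} I.~Dejter and V.~Neumann-Lara, \emph{Unboundedness for generalized odd cyclic transversality}, Combinatorics (Eger, 1987), Colloq. Math. Soc. J\'anos Bolyai 52 (1988), 195--203.
\bibitem{EP} P.~Erd\H os and L.~P\'osa, \emph{On independent circuits contained in a graph}, Canad. J. Math. 17 (1965), 347--352.
\bibitem{Gal} T.~Gallai, \emph{Maximum-Minimum S\"atze und verallgemeinerte Faktoren von Graphen}, Acta Math. Acad. Sci. Hungar. 12 (1961), 131--173.
\bibitem{GGW} J.~Geelen, A.~Gerards and G.~Whittle, \emph{Branch-width and well-quasi-ordering in matroids and graphs}, J. Combin. Theory Ser. B 84 (2002), 270--290, Theorem 2.1; with a correction by the authors (2006).
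\bibitem{GHKOY} J.~P.~Gollin, K.~Hendrey, O.~Kwon, S.~Oum and Y.~Yoo, \emph{A unified Erd\H os-P\'osa theorem for cycles in graphs labelled by multiple abelian groups}, arXiv:2209.09488.
\bibitem{RST} N.~Robertson, P.~Seymour and R.~Thomas, \emph{Quickly excluding a planar graph}, J. Combin. Theory Ser. B 62 (1994), 323--348.
\bibitem{Simon} I.~Simon, \emph{Factorization forests of finite height}, Theoret. Comput. Sci. 72 (1990), 65--94.
\bibitem{TY1} R.~Thomas and Y.~Yoo, \emph{Packing cycles in undirected group-labelled graphs}, J. Combin. Theory Ser. B 161 (2023); arXiv:2009.11266.
\bibitem{TY2} R.~Thomas and Y.~Yoo, \emph{Packing $A$-paths of length zero modulo a prime}, J. Combin. Theory Ser. B 160 (2023).
\bibitem{Tho} C.~Thomassen, \emph{On the presence of disjoint subgraphs of a specified type}, J. Graph Theory 12 (1988), 101--111.
\end{thebibliography}

\end{document}
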